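\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\rm R}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ralg}{{\mathbb R}_{\rm alg}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title[A short proof of the Basu--Kettner bound]
{A short proof of the Basu--Kettner bound for families of semi-algebraic sets defined by quadratic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $k$-parameter family of subsets of $\R^\ell$, where $\R$ is a real closed field, given by a negation-free formula in weak inequalities on $m$ quadratic polynomials whose coefficients have degree at most $d$ in the parameters. Basu and Kettner proved that the members of such a family have at most $(2^m\ell kd)^{O(mk)}$ stable homotopy types. We give a short and elementary proof, which also gives more: the number of homotopy types is at most $((2\ell)^m d)^{O(k)}$.
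\end{abstract}

\maketitle

\section{Introduction}

Let $\R$ be a real closed field. A semi-algebraic set $S\subset\R^{\ell+k}$ can be viewed as the family of its fibers $S_x=\{y\in\R^\ell \mid (y,x)\in S\}$, $x\in\R^k$. These fibers have finitely many topological types, by the following theorem.

\begin{theorem}[Hardt \cite{Hardt}; see {\cite[\S9.3]{BCR}}]\label{the:hardt}
Let $f:E\to\R^n$ be a continuous semi-algebraic map. Then $\R^n$ has a finite partition into semi-algebraic sets $T$ over which $f$ is trivial: for $z\in T$ there is a semi-algebraic homeomorphism $f^{-1}(T)\to T\times f^{-1}(z)$ whose first component is $f$.
\end{theorem}

The estimate that comes with this theorem is doubly exponential. For homotopy types, Basu and Vorobjov \cite{BV} obtained the bound $(2^\ell mkd)^{O(k\ell)}$ when $S$ is defined by $m$ polynomials of degree at most $d$. They also showed that exponential growth in $\ell$ does occur.

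\subsection{Semi-algebraic sets defined by quadratic inequalities}

Sets defined by few quadratic inequalities behave better. Barvinok \cite{Barvinok} showed that the Betti numbers of the solution set of a fixed number of such inequalities grow only polynomially with the dimension. Basu and Kettner proved a counterpart for families. For a finite set $\cP$ of polynomials, call a set \emph{$\cP$-closed} if it is obtained by finite unions and intersections from the sets $\{P\ge0\}$ and $\{P\le0\}$, $P\in\cP$.

\begin{theorem}[{\cite[Theorem 2.1]{BK}}]\label{the:BK}
Suppose that $\cP$ consists of $m$ polynomials over $\R$, each of degree at most $2$ in $Y=(Y_1,\ldots,Y_\ell)$ and at most $d$ in $X=(X_1,\ldots,X_k)$. Then the fibers of a $\cP$-closed set have at most $(2^m\ell kd)^{O(mk)}$ stable homotopy types.
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem.

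\subsection{Prior and Related Work}

The only earlier proof of Theorem \ref{the:BK} known to us is the one in \cite{BK}. Following Agrachev \cite{Agrachev}, it replaces a union of quadratic sets by sphere bundles glued over the index strata of a linear system of quadratic forms. The strata are deformed using $2\ell+3$ infinitesimals, and are then controlled by Whitney stratifications, Thom's isotopy lemma and bounds on the Betti numbers of projections. Spanier--Whitehead duality is used to pass from unions to intersections, which is why the conclusion is only stable, and homotopy colimits are used to reach general formulas. We need none of these constructions.

Several of our ingredients are borrowed. The general plan (perturb the polynomials, apply an isotopy lemma, count connected components in the parameter space) is that of \cite{BV}. Counting isotopy classes through the complement of a discriminant is classical; see for example \cite{OK}. Perturbation by generic positive definite forms was used to bound Betti numbers in \cite{BK08}, following a suggestion in \cite{Barvinok}, and also in \cite{Lerario}. Taking the lowest non-vanishing coefficient of a perturbed eliminant is the device of Canny \cite{Canny}. The exact degree of the discriminant of a system of quadrics is known (see \cite{Benoist}), but a rough estimate is enough here, and we prove one by the usual dimension count for algebraic dependence. Our contribution is to observe that these ideas apply directly to the given quadrics, and for all formulas at once.

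\section{Main Result}

Throughout, $m,\ell,k,d$ are positive integers, and the constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{the:main}
Let $\R$ be a real closed field, and let $\cP=\{P_1,\ldots,P_m\}$ be a set of polynomials in $\R[Y_1,\ldots,Y_\ell,X_1,\ldots,X_k]$ with $\deg_Y P_i\le2$ and $\deg_X P_i\le d$. The fibers $S_x$, $x\in\R^k$, of any $\cP$-closed set $S\subset\R^{\ell+k}$ have at most
\[
\bigl((2\ell)^m d\bigr)^{O(k)}
\]
semi-algebraic homotopy types.
\end{theorem}

\begin{remark}
Homotopy equivalent sets are stably homotopy equivalent, and $((2\ell)^md)^k\le(2^m\ell kd)^{mk}$. So Theorem \ref{the:main} implies Theorem \ref{the:BK}. In \cite{BK} a bound on homotopy types is obtained only for unions of homogeneous quadratic sets on the sphere.
\end{remark}

\section{Mathematical Preliminaries}

\subsection{Standard results}

Besides Theorem \ref{the:hardt}, we use the Tarski--Seidenberg transfer principle, the triangulation of a compact semi-algebraic set compatibly with a semi-algebraic subset, and the fact that connected real semi-algebraic sets are path connected (see \cite{BCR} for all three). We also use the following two classical results.

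\begin{proposition}[Milnor \cite{Milnor}]\label{prop:milnor}
The common zero set in $\RR^n$ of polynomials of degree at most $\delta$, where $\delta\ge1$, has at most $(2\delta-1)^n$ connected components.
\end{proposition}

Let $\Ralg$ be the field of real algebraic numbers, which embeds in every real closed field.

\begin{proposition}[Delfs--Knebusch {\cite[Chapter III]{DK}}]\label{prop:DK}
If two semi-algebraic sets over $\Ralg$ have homotopy equivalent extensions to $\RR$, then they are semi-algebraically homotopy equivalent over $\Ralg$.
\end{proposition}

Proposition \ref{prop:DK} is the semi-algebraic form of simplicial approximation. It is needed only to pass from $\RR$ to other fields in Section \ref{sec:general}. Until then we work over $\RR$, and $\simeq$ denotes ordinary homotopy equivalence.

\subsection{Sublevel sets}

The next lemma is well known. We include its proof for completeness.

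\begin{lemma}\label{lem:sublevel}
Let $f:E\to\RR$ be a continuous semi-algebraic function, and put $E_t=\{f\le t\}$.
\begin{enumerate}
\item $E_t\simeq E$ for all large $t$.
\item If $E$ is compact, then $E_t\simeq E_0$ for all small $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{the:hardt}, $f$ is trivial over some intervals $(0,a]$ and $[b,\infty)$. Sliding along the trivializations shows that $E_t$ is a deformation retract of $E$ for $t\ge b$, which proves (1), and of $E_a$ for $0<t\le a$.

For (2), triangulate $E_a$ with $E_0$ as a subcomplex. Then $E_0$ is a deformation retract of an open neighborhood $G$ in $E_a$. By compactness, for small $t>0$ we have
\[
E_0\subset E_t\subset G\subset E_a .
\]
The inclusions $E_0\subset G$ and $E_t\subset E_a$ are homotopy equivalences. Hence $E_t\subset G$ has both a right and a left homotopy inverse, and so $E_t\simeq G\simeq E_0$.
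\end{proof}

\section{Proof of Theorem \ref{the:main}}

\subsection{Proof Strategy}

We first show that the singular systems of quadrics lie on a hypersurface $\Delta=0$ whose degree is polynomial in $\ell$ when the number of quadrics is fixed. Away from this hypersurface, the topology of a compact set defined by the system is locally constant. Our family may lie inside the hypersurface, so we push it off by relaxing each inequality $q_i\le0$ to $q_i\le tg_i$, with $g_i$ positive and generic. For small $t>0$ this preserves the homotopy type. It then suffices to partition the parameter space according to the order of vanishing of $\Delta$ at $t=0$.

\subsection{Singular systems of quadrics}

Let $V$ be the vector space of real polynomials of degree at most $2$ in $Y_1,\ldots,Y_\ell$. Call $q=(q_1,\ldots,q_s)\in V^s$ \emph{regular} if, at each $y\in\RR^\ell$, the gradients $\nabla q_i(y)$ with $q_i(y)=0$ are linearly independent.

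\begin{lemma}\label{lem:degree}
There is a non-zero polynomial $\Delta$ on $V^s$, of degree $(2\ell)^{O(s)}$, such that every $q$ with $\Delta(q)\ne0$ is regular.
\end{lemma}

\begin{proof}
For each $r\le s$ we find a non-zero polynomial $F_r$ on $V^r$, of degree $(2\ell)^{O(r)}$, which vanishes at $(q_1,\ldots,q_r)$ whenever
\begin{equation}\label{eqn:singular}
q_1(y)=\cdots=q_r(y)=0,\qquad \nabla q_r(y)=\sum_{i<r}\omega_i\nabla q_i(y)
\end{equation}
for some $y\in\RR^\ell$ and $\omega\in\RR^{r-1}$. We can then take for $\Delta$ the product of the at most $s2^s$ polynomials $F_{\#I}\bigl((q_j)_{j\in I\setminus\{i\}},q_i\bigr)$, where $i\in I\subset\{1,\ldots,s\}$.

Write $q_i=Y^TA_iY+b_i^TY+c_i$ with $A_i$ symmetric. Split the coordinates of $V^r$ into three blocks: $b_r\in\RR^\ell$, $c=(c_1,\ldots,c_r)\in\RR^r$, and the vector $u\in\RR^n$ of all remaining coordinates. Then (\ref{eqn:singular}) reads
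\[
b_r=-2A_ry+\sum_{i<r}\omega_i(2A_iy+b_i),\qquad
c_i=-y^TA_iy-b_i^Ty\quad(1\le i\le r).
\]
These formulas express $b_r$ and $c$ as polynomials in $(u,y,\omega)$, whose degrees in these three blocks are at most $(1,1,1)$ and $(1,2,1)$ respectively. Substituting them therefore gives a linear map
\begin{itemize}
\item from the polynomials in $(u,b_r,c)$ of block degrees at most $(\alpha,\beta,\gamma)$
\item to those in $(u,y,\omega)$ of block degrees at most $(\alpha+\beta+\gamma,\ \beta+2\gamma,\ \beta+\gamma)$.
\end{itemize}
Any non-zero element of its kernel vanishes whenever (\ref{eqn:singular}) holds. Choose
\[
\gamma=8r(2\ell+1)^{r-1},\qquad \beta=2\ell\gamma,\qquad \alpha=n(\beta+\gamma),
\]
so that the degrees in the target are $\bigl((1+\frac1n)\alpha,\ (1+\frac1\ell)\beta,\ (2\ell+1)\gamma\bigr)$.

The polynomials of degree at most $a$ in $p$ variables form a space of dimension $h_p(a)=\prod_{i=1}^p(1+a/i)$, and $h_p(\lambda a)\le\lambda^ph_p(a)$ for $\lambda\ge1$. Since $(1+\frac1n)^n(1+\frac1\ell)^\ell<e^2<8$, the dimension of the target is less than
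\[
8(2\ell+1)^{r-1}\,h_n(\alpha)\,h_\ell(\beta)\,h_{r-1}(\gamma)
=h_n(\alpha)\,h_\ell(\beta)\cdot\frac{\gamma}{r}\,h_{r-1}(\gamma).
\]
This is less than $h_n(\alpha)h_\ell(\beta)h_r(\gamma)$, the dimension of the source. So the kernel contains a non-zero $F_r$. As $n<r\binom{\ell+2}{2}$, its degree is at most
\[
\alpha+\beta+\gamma=8r(n+1)(2\ell+1)^r=(2\ell)^{O(r)}. \qedhere
\]
\end{proof}

\subsection{Topology of sets defined by quadratic constraints}\label{sec:topology}

Fix $s$ and $\Delta$ as in Lemma \ref{lem:degree}, and let $D=\deg\Delta$. Fix also a non-empty family $\Sigma$ of subsets of $\{1,\ldots,s\}$, each containing $s$. For $q\in V^s$ put
\[
K(q)=\bigcup_{I\in\Sigma}\{y\in\RR^\ell\mid q_i(y)\le0\ \text{ for all } i\in I\}.
\]
Call $q$ \emph{coercive} if the quadratic part of $q_s$ is positive definite. This is an open condition, and it makes $K(q)$ compact. Let $U\subset V^s$ be the open set of coercive $q$ with $\Delta(q)\ne0$. The next lemma is proved by Ehresmann's familiar argument.

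\begin{lemma}\label{lem:isotopy}
If $q$ and $q'$ lie in the same connected component of $U$, then $K(q)$ and $K(q')$ are homeomorphic.
\end{lemma}

\begin{proof}
Since $U$ is open, it is enough to treat the case where $(1-\tau)q+\tau q'\in U$ for all $\tau$ in an open interval $J\supset[0,1]$. Put $H_i(y,\tau)=(1-\tau)q_i(y)+\tau q_i'(y)$. There is a smooth map $v:\RR^\ell\times J\to\RR^\ell$ such that, for every $i$,
\begin{equation}\label{eqn:field}
\nabla_yH_i\cdot v+\partial_\tau H_i=0\quad\text{wherever } H_i=0 .
\end{equation}
Indeed, near a given point only the $H_i$ vanishing at that point matter. Their gradients in $y$ are independent by regularity, so their equations (\ref{eqn:field}) have a smooth common solution near the point. The equations are affine in $v$, so a partition of unity glues these local solutions.

The vector field $(v,1)$ is tangent to each of the closed smooth hypersurfaces $\{H_i=0\}$. Hence the sign of every $H_i$ is constant along its trajectories. The set $\{H_s\le0,\ 0\le\tau\le1\}$ is compact, so the trajectories in it run all the way from $\tau=0$ to $\tau=1$. The flow therefore maps $K(q)$ homeomorphically onto $K(q')$.
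\end{proof}

Next we choose the direction of perturbation. Every $g\in V^s$ close enough to $(1+|Y|^2,\ldots,1+|Y|^2)$ has all its entries positive on $\RR^\ell$. Fix such a $g$ at which the homogeneous part of $\Delta$ of degree $D$ does not vanish.

\begin{lemma}\label{lem:thicken}
If $q$ is coercive, then $K(q-tg)\simeq K(q)$ for all small $t>0$.
\end{lemma}

\begin{proof}
The function $f=\min_{I\in\Sigma}\max_{i\in I}\,q_i/g_i$ is continuous and semi-algebraic on $\RR^\ell$, and $K(q-tg)=\{f\le t\}$. Choose $t_0>0$ with $q-t_0g$ coercive, and apply Lemma \ref{lem:sublevel}(2) to $f$ on the compact set $K(q-t_0g)$.
\end{proof}

\subsection{Partitioning the parameter space}

\begin{proposition}\label{prop:main}
Let $Q:\RR^{k+1}\to V^s$ be a polynomial map of degree at most $d$ with coercive values. Then the sets $K(Q(x))$, $x\in\RR^{k+1}$, have at most
\[
N=(D+1)(2Dd+1)^{k+2}
\]
homotopy types.
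\end{proposition}

\begin{proof}
Expand
\[
\Delta(Q(x)-tg)=\Delta_0(x)+\Delta_1(x)\,t+\cdots+\Delta_D(x)\,t^D .
\]
Each $\Delta_j$ has degree at most $Dd$, and $\Delta_D$ is a non-zero constant by the choice of $g$. Hence the sets
\[
W_j=\{x\mid \Delta_0(x)=\cdots=\Delta_{j-1}(x)=0,\ \Delta_j(x)\ne0\},\qquad 0\le j\le D,
\]
partition $\RR^{k+1}$. The set $W_j$ is homeomorphic to the algebraic subset of $\RR^{k+2}$ defined by $\Delta_0=\cdots=\Delta_{j-1}=Z\Delta_j-1=0$, where $Z$ is a new variable. By Proposition \ref{prop:milnor}, the $W_j$ have at most $N$ connected components in total.

Let $x$ and $x'$ lie in the same component of $W_j$, and let $\Gamma\subset W_j$ be the image of a path joining them. For $z\in\Gamma$,
\[
\Delta(Q(z)-tg)=t^j\bigl(\Delta_j(z)+t\,\Delta_{j+1}(z)+\cdots\bigr).
\]
Since $\Gamma$ is compact, $|\Delta_j|$ is bounded away from zero on it and the other coefficients are bounded. So for all small $t>0$ this expression has no zero on $\Gamma$. Again by compactness, for small $t$ all the tuples $Q(z)-tg$, $z\in\Gamma$, are coercive. They therefore form a connected subset of $U$. Lemmas \ref{lem:isotopy} and \ref{lem:thicken} now give, for small $t>0$,
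\[
K(Q(x))\simeq K(Q(x)-tg)\cong K(Q(x')-tg)\simeq K(Q(x')). \qedhere
\]
\end{proof}

\subsection{The real case}

\begin{proof}[Proof of Theorem \ref{the:main} over $\RR$, for ordinary homotopy types]
Put $s=2m+1$ and
\[
Q=(P_1,\ldots,P_m,\,-P_1,\ldots,-P_m,\ |Y|^2-X_{k+1}).
\]
This is a polynomial map $\RR^{k+1}\to V^s$ of degree at most $d$ with coercive values. Writing the formula for $S$ in disjunctive normal form, we obtain a family $\Sigma$ as in Section \ref{sec:topology} with
\[
K(Q(x,\rho))=S_x\cap\{|y|^2\le\rho\}\qquad(x\in\RR^k,\ \rho\in\RR).
\]
For each $x$, Lemma \ref{lem:sublevel}(1) shows that this set is homotopy equivalent to $S_x$ once $\rho$ is large. By Proposition \ref{prop:main}, the fibers $S_x$ have at most $N$ homotopy types. Since $D=(2\ell)^{O(m)}$, we have $N=((2\ell)^md)^{O(k)}$.
\end{proof}

\subsection{The general case}\label{sec:general}

The number $N$ depends only on $m,\ell,k$ and $d$. This allows us to transfer the bound.

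\begin{proof}[Proof of Theorem \ref{the:main}]
Fix the formula defining $S$. For an $m$-tuple $p$ of polynomials of degree at most $2$ in $Y$, let $S(p)$ be the set defined by this formula with $p_i$ in place of $P_i$. The sets $S(p)$ form a single semi-algebraic family, defined over $\Ralg$ and parametrized by the coefficients of $p$.

Apply Theorem \ref{the:hardt} to this family over $\Ralg$, and merge those pieces of the partition whose fibers are semi-algebraically homotopy equivalent. We obtain a finite semi-algebraic partition $C_1,\ldots,C_\nu$ of the coefficient space. The trivializations and homotopy equivalences extend to every real closed field. Writing $C_i(\R)$ for the extension of $C_i$ to $\R$, we conclude:
\begin{enumerate}
\item[(a)] for any $\R$, the sets $S(p)$ with $p\in C_i(\R)$ are all semi-algebraically homotopy equivalent;
\item[(b)] if $p\in C_i(\RR)$ and $p'\in C_j(\RR)$ with $i\ne j$, then $S(p)\not\simeq S(p')$, by Proposition \ref{prop:DK}.
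\end{enumerate}
By (b) and the real case, the following statement holds over $\RR$: \emph{the image of every polynomial map of degree at most $d$ from $k$-space to the coefficient space meets at most $N$ of the sets $C_i$.} This is a first-order sentence with parameters in $\Ralg$, so by the transfer principle it holds over $\R$. Apply it to the map $x\mapsto(P_1(\cdot,x),\ldots,P_m(\cdot,x))$. By (a), the fibers $S_x$ have at most $N$ semi-algebraic homotopy types.
\end{proof}

\end{document}
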